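# Ising networks, Grassmannians, and positivity tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closure of the space of boundary correlation matrices of planar Ising networks is the totally non-negative orthogonal Grassmannian $\mathrm{OG}_{\ge0}(n,2n)$. Its cells are indexed by matchings on $2n$ points. Galashin and Pylyavskyy asked how many minors must be checked to recognize the points of this space and of its cells. We prove that for the cell of a matching with $c$ crossings the minimum is exactly $c+n$. In particular, total positivity requires exactly $n(n+1)/2$ minors, and we find such a test inside a seed of the cluster algebra of $\mathrm{Gr}(n,2n)$. For the whole closed space, the minimum lies between $n2^{n-3}$ and $n2^{n-1}$.

## 1. Introduction

### 1.1. State of the art

A point of the real Grassmannian $\mathrm{Gr}(k,m)$ is *totally positive* if its Plücker coordinates $\Delta_I$ are nonzero and have one sign. A *positivity test* is a subset of the coordinates on which it suffices to check this condition. Every Plücker cluster of Scott's cluster algebra is a test. It has $k(m-k)+1$ elements, one more than the dimension [FZ, Sc, OPS].

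Tests of the size predicted by the dimension are also known in three related settings:

- the Lagrangian Grassmannian [Kar];
- Lusztig's totally positive skew-symmetric matrices [BCE], whose positivity differs from the one studied here;
- response matrices of electrical networks [KW, ALT].

Bychkov, Guterman and Kazakov [BGK] recently explained the electrical test by finding a Grassmannian seed that restricts to circular minors.

For the planar Ising model, Galashin and Pylyavskyy [GP], building on Lis [Lis], identified the closure of the space of boundary correlation matrices with $\mathrm{OG}_{\ge0}(n,2n)$. This space had appeared earlier in ABJM theory [HWX]. It is a union of cells $\Pi_\tau$ indexed by perfect matchings $\tau$ of $[2n]$, and $\dim\Pi_\tau$ is the number of crossings $\operatorname{cr}(\tau)$.

Among the open problems in [GP, Section 9] is the minimal number of minors needed to test membership in this space, or in a given cell. The authors also ask whether such tests have a cluster structure. For the top cell, restricting a cluster gives a test with $n^2-n+1$ coordinates, because the $2n$ frozen ones coincide in pairs. We know of no smaller test in the literature, and of no determination of the minimum.

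Throughout, $n\ge2$. Let $V_\tau$ be the set of real points of $\mathrm{OG}(n,2n)$ at which all coordinates that vanish on $\Pi_\tau$ are zero. A nonempty collection $\mathcal T$ of $n$-subsets of $[2n]$ is a *positivity test for* $\Pi_\tau$ if, for $X\in V_\tau$,
$$X\in\Pi_\tau\iff \text{the }\Delta_I(X),\ I\in\mathcal T,\text{ are nonzero and have one sign.}$$
Our main result answers the question for every cell (see Theorems 4.5 and 4.6).

**Theorem 1.1.** *The minimum size of a positivity test for $\Pi_\tau$ is $\operatorname{cr}(\tau)+n$.*

For the top cell we prove more (see Theorem 4.1).

**Theorem 1.2.** *There is an explicit test for total positivity in $\mathrm{OG}(n,2n)$ of the minimum size $\binom{n+1}2$. Every Plücker coordinate is a subtraction-free rational expression in its members.*

The lower bound also applies to cluster variables of higher degree. For $n\ge3$, no family of $\dim\Pi_\tau+1$ cluster variables of $\mathrm{Gr}(n,2n)$ cuts out $\Pi_\tau$. So the direct analogue of the Grassmannian and electrical pictures fails.

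If the cell is not specified and the inequalities are weak, the answer is exponential (see Theorem 4.7).

**Theorem 1.3.** *The minimum number of Plücker coordinates whose non-negativity characterizes $\mathrm{OG}_{\ge0}(n,2n)$ lies between $n2^{n-3}$ and $n2^{n-1}$.*

### 1.2. Motivation

Our test for the top cell is analogous to the one in [BGK]. The electrical construction there runs as follows.

- A response matrix is placed in alternate columns of a point of $\mathrm{Gr}(n-1,2n)$.
- A seed is chosen whose nonconstant Plücker coordinates restrict to contiguous circular minors.
- The symmetry of the matrix identifies these minors in pairs, so the Grassmannian test shrinks to about half its size.

The Ising construction is parallel.

- An orthogonal matrix is placed in alternate columns of a point of $\mathrm{Gr}(n,2n)$.
- There is a seed in which about half of the coordinates are contiguous circular minors.
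- Orthogonality gives subtraction-free formulas for the other half.

The last step needs a different mechanism. The equations of $\mathrm{OG}(n,2n)$ identify $\Delta_I$ with $\Delta_{[2n]\setminus I}$, and these two lie in a common seed only when they are frozen. Lemma 3.3 takes the place of the identification.

### 1.3. Organization of the paper

Section 2 recalls the background. Section 3 introduces the seed and the key identity. Section 4 treats the top cell, then arbitrary cells, the lower bound, and the closed space. Section 5 lists what remains open. Two technical lemmas are proved in Appendices A and B.

## 2. Preliminaries

We write $S+c$ for $S\cup\{c\}$ and $S-c$ for $S\setminus\{c\}$. The set $S_{<c}$ consists of the elements of $S$ preceding $c$. Intervals are written $[a,b]$, $(a,b]$, and so on.

### 2.1. Plücker coordinates and positroids

For $a,b,c,d\notin S$ in cyclic order,
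$$\Delta_{S+a+c}\Delta_{S+b+d}=\Delta_{S+a+b}\Delta_{S+c+d}+\Delta_{S+a+d}\Delta_{S+b+c}.\tag{1}$$
If a matrix has $|S|+1$ rows, then its row span contains the vector $g^S$ with entries
$$g^S_c=(-1)^{|S_{<c}|}\Delta_{S+c},\tag{2}$$
where $\Delta_{S+c}=0$ for $c\in S$.

A *positroid* is the matroid of a full-rank matrix with non-negative maximal minors. We identify it with its set of bases. Its *cell* is the set of totally non-negative points with that matroid. We use two facts.

**(P1)** Every positroid cell is homeomorphic to an open ball [Pos, Theorem 3.5].

**(P2)** A set $J$ of size $\operatorname{rk}N$ is a basis of a positroid $N$ if and only if $|J\cap Z|\le\operatorname{rk}_NZ$ for all cyclic intervals $Z$ [Oh].

### 2.2. The orthogonal Grassmannian

Following [GP], put
$$\mathrm{OG}(n,2n)=\{X\in\mathrm{Gr}(n,2n):\Delta_I(X)=\Delta_{[2n]\setminus I}(X)\text{ for all }I\}.$$
This is one of the two components of the space of real $n$-planes isotropic for the form $\eta(x,y)=\sum_c(-1)^cx_cy_c$.

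Let $O_0=\{1,3,\dots,2n-1\}$. For an $n\times n$ matrix $R$, let $X(R)$ be the $n\times2n$ matrix whose odd columns form the identity matrix and whose even columns form $R$. Write $\Delta_I(R)$ for its maximal minors. Then $\Delta_{O_0}(R)=1$ and $\Delta_{[2n]\setminus O_0}(R)=\det R$.

Since $\eta$ is definite on the even coordinates, $\Delta_{O_0}$ never vanishes on $\mathrm{OG}(n,2n)$. Hence $R\mapsto X(R)$ identifies $\mathrm{SO}(n)$ with $\mathrm{OG}(n,2n)$. We use this identification and normalization throughout.

**Theorem 2.1** [GP, Section 5]. *The space $\mathrm{OG}_{\ge0}(n,2n)$ meets exactly those positroid cells whose permutation is a fixed-point-free involution, that is, a matching $\tau$. The intersection $\Pi_\tau$ is homeomorphic to $\mathbb R^{\operatorname{cr}(\tau)}$.*

We denote the corresponding positroid by $\mathcal M_\tau$. It contains $O_0$ and is closed under complementation. By the usual dictionary between permutations and positroids [Pos], a cyclic interval $Z$ has rank $|Z|$ minus the number of pairs of $\tau$ contained in $Z$.

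### 2.3. Ising networks

An Ising network is a graph in a disk with couplings $J_e>0$ and $n$ boundary vertices. A spin configuration $\sigma$ has probability proportional to $\exp\sum_{uv}J_{uv}\sigma_u\sigma_v$. The boundary correlation matrix has entries $m_{ij}=\mathbb E\,\sigma_i\sigma_j$.

For a symmetric matrix $M$ with unit diagonal, define the $n\times 2n$ matrix $\widetilde M$ by $\widetilde m_{i,2i-1}=\widetilde m_{i,2i}=1$ and
$$\widetilde m_{i,2j-1}=-\widetilde m_{i,2j}=(-1)^{i+j+\mathbf 1(i<j)}m_{ij}\qquad(i\ne j).$$

**Theorem 2.2** [GP, Sections 2.3 and 3.1]. *Taking the row span of $\widetilde M$ is an injective map into $\mathrm{OG}(n,2n)$. It sends the closure of the set of boundary correlation matrices homeomorphically onto $\mathrm{OG}_{\ge0}(n,2n)$.*

## 3. Circular minors and Plücker coordinates

Label the rows of $R$ by odd numbers and its columns by even numbers. Up to sign, $\Delta_I(R)$ is then the minor with rows $P=O_0\setminus I$ and columns $Q=I\setminus O_0$.

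**Definition 3.1.** The set $I$ is *circular* if $P$ and $Q$ are nonempty and lie in disjoint arcs of the circle $[2n]$. It is *contiguous* if, in addition, $P$ consists of cyclically consecutive odd numbers and $Q$ of cyclically consecutive even numbers.

We reveal $R$ one row at a time. Put $O_k=\{2k+1,2k+3,\dots,2n-1\}$, with $O_n=\emptyset$. The coordinates $\Delta_I$ with $I\supset O_k$ depend only on the first $k$ rows.

At *level* $k$, where $0\le k\le n-1$, set
$$A=[1,2k],\qquad r=2k+1,\qquad B=\{2k+2,2k+4,\dots,2n\},\qquad F=B\cup A.$$
Order $F+r$ by listing $B$, then $A$, then $r$. This agrees with the cyclic order of $[2n]$. For a $(k+1)$-subset $J\subset F+r$, write
$$\langle J\rangle=\Delta_{J\cup O_{k+1}}.$$
If $r\in J$, this depends only on the first $k$ rows. Otherwise it is linear in row $k+1$.

A *window* is a set of $k+1$ consecutive elements of $F$. There are $n$ windows, of which $n-k$ begin in $B$ and $k$ lie in $A$. If a window $J$ begins in $B$, then $J\cup O_{k+1}$ is contiguous circular.

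**Remark 3.2.** The set $O_0$ and the sets $J\cup O_{k+1}$, over all levels and windows, are $n^2+1$ distinct sets. They are pairwise weakly separated. Indeed, two sets of levels $k\le k'$ both contain $O_{k'+1}$, and after its removal the second is a cyclic interval of $[2n]\setminus O_{k'+1}$. By [OPS] they form the cluster of a seed. This is the seed of Section 1.2.

**Lemma 3.3.** *Let $A+r=S\sqcup T\sqcup\{b\}$ with $|S|=|T|=k$. On $\mathrm{OG}(n,2n)$,*
$$\langle S+b\rangle\langle T+b\rangle=\sum_{c\in B}\langle S+c\rangle\langle T+c\rangle.\tag{3}$$

*Proof.* Expand $\eta(g^{S\cup O_{k+1}},g^{T\cup O_{k+1}})=0$ using (2), in the natural order of $[2n]$. Only the positions in $B+b$ contribute. The term at $b$ has sign $(-1)^{b+(b-1)}=-1$. The term at $c\in B$ has sign $+1$, because $c$ and $|S|+|T|$ are even and each element of $O_{k+1}$ preceding $c$ is counted twice. ∎

Quadrics of this type are standard, see [EM, Section 2]. Our choice of $S$ and $T$ makes exactly one term negative.

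## 4. Main results

### 4.1. Contiguous circular minors as a test. The top cell

Define
$$\mathcal T_n=\{O_0\}\cup\{J\cup O_{k+1}:\ 0\le k\le n-2,\ J\text{ a window of level }k\text{ beginning in }B\}.$$
Its size is $1+n+(n-1)+\dots+2=\binom{n+1}2$. For example,
$$\mathcal T_3=\{135;\ 235,345,356;\ 456,156\},$$
$$\mathcal T_4=\{1357;\ 2357,3457,3567,3578;\ 4567,5678,1578;\ 1678,1278\}.$$

**Theorem 4.1.** *The collection $\mathcal T_n$ is a test for total positivity in $\mathrm{OG}(n,2n)$. Every Plücker coordinate is a subtraction-free rational expression in its members.*

*Proof.* Assume that the test coordinates are positive. Call a coordinate *known* once we have shown that it is positive and has such an expression.

We prove by induction on $k\le n-1$ that all $\Delta_I$ with $I\supset O_k$ are known. For $k=0$ there is only $\Delta_{O_0}$.

Assume the claim for some $k\le n-2$, so that $\langle J\rangle$ is known whenever $r\in J$. Treat the sets $J\subset F$ in increasing order of their last element $b$. For fixed $b$, treat them in decreasing order of their first element $a$. There are three cases.

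1. *$J$ is not a window.* Choose $x\in(a,b)\setminus J$ and put $S=J-a-b$. By (1),
$$\langle J\rangle\langle S+x+r\rangle=\langle S+a+x\rangle\langle S+b+r\rangle+\langle S+a+r\rangle\langle S+x+b\rangle .$$
The five other coordinates are known.

2. *$J$ is a window beginning in $B$.* Then $\langle J\rangle$ belongs to the test.

3. *$J$ is a window in $A$.* Apply (3) with $S=J-b$ and $T=(A+r)\setminus J$. The coordinates involving $T$ are known because $r\in T$. The sets $S+c$ end before $b$, so their coordinates are known too.

Thus $\Delta_I$ is known whenever $2n-1\in I$. The remaining coordinates follow from $\Delta_I=\Delta_{[2n]\setminus I}$. ∎

The odd columns of $\widetilde M$ form the identity plus a skew-symmetric matrix, so $\Delta_{O_0}(\widetilde M)>0$ always. Hence a symmetric matrix $M$ with unit diagonal lies in the top cell of Ising correlation matrices if and only if the other $\binom{n+1}2-1$ minors of $\widetilde M$ listed in $\mathcal T_n$ are positive.

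### 4.2. Circular minors as a test. Arbitrary cells

On a lower cell some windows have vanishing coordinates, and (3) may reduce to $0=0$. We therefore need substitutes for both the windows and the identity.

Fix $\tau$ and write $\mathcal M=\mathcal M_\tau$. Let $\Omega_k$ be the set of real $k\times n$ matrices with pairwise orthogonal nonzero rows such that, for every $I\supset O_k$, the coordinate $\Delta_I$ is positive if $I\in\mathcal M$ and zero otherwise. Rescaling rows by positive numbers preserves $\Omega_k$. The set $\Omega_0$ is a point, and $\Omega_n\cong\Pi_\tau\times\mathbb R_{>0}^n$.

#### 4.2.1. Adding a row

Fix a level $k$ and a matrix $R\in\Omega_k$ with unit rows. Append a row $y\in\mathbb R^n$, and consider the corresponding $k+1$ rows of the matrix $X(\cdot)$. Keep the columns $F+r$, in the order of Section 3, and multiply each column $c\in B$ by $(-1)^{k+|O_{k+1}\cap[1,c)|}$. The result has the form
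$$W_y=\begin{pmatrix}W&0\\ y&1\end{pmatrix}.$$
The signs compensate for moving $O_{k+1}$ to the end and $B$ to the front, so $\Delta_J(W_y)=\langle J\rangle$. They do not affect $\eta$.

We also write $W$ for its row span in $\mathbb R^F$. This subspace is isotropic, and it projects isomorphically onto the odd positions of $A$. So we may regard $y$ as an arbitrary element of $\mathbb R^F/W$. The new row is orthogonal to the old ones exactly when $\eta(g,y)=0$ for all $g\in W$.

The collection $N=\{J\subset F+r:J\cup O_{k+1}\in\mathcal M\}$ is a positroid of rank $k+1$, realized in this way by any point of $\Pi_\tau$. Put $\bar N=N/r$. Then $W$ lies in the cell of $\bar N$, and the odd elements of $A$ form a basis of $\bar N$.

Call a set $Z\subset F$ *active* if it spans $r$ in $N$. Equivalently, $\operatorname{rk}_NZ=\operatorname{rk}_{\bar N}Z+1$. The substitutes for the windows are the minimal active intervals
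$$Z_i=[c_i,d_i],\qquad d_1<\dots<d_m.$$

Choose a basis $T_i$ of $\bar N$ as follows. Start with the odd elements of $Z_i-d_i$, extend them to a basis of $Z_i-d_i$ in $\bar N$, and complete with odd elements of $A$. Put
$$t_i(y)=\frac{\Delta_{T_i+d_i}(W_y)}{\Delta_{T_i}(W)},\qquad Y=\{y\in\mathbb R^F/W:\ \Delta_J(W_y)=0\text{ for all }J\notin N\}.$$
Say that $y$ is *trivial on* $Z$ if it agrees on $Z$ with some vector of $W$.

**Lemma 4.2.** *Let $W$ be any matrix whose maximal minors are positive on $\bar N$ and zero elsewhere.*

(a) *Each $T_i+d_i$ is a basis of $N$, and $t_1,\dots,t_m$ are linear coordinates on $Y$. The matrix $W_y$ lies in the cell of $N$ if and only if $y\in Y$ and all $t_i(y)>0$.*

(b) *The dual basis vector $\rho_i$ has a representative that vanishes before $d_i$ and equals $\pm1$ at $d_i$, with a sign independent of $W$. It is trivial on every interval that does not contain $Z_i$.*

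(c) *The maximal minors of $W_{\rho_i}$ are non-negative, and its matroid does not depend on $W$.*

This lemma does not involve $\eta$. It is close to adding one column to a Le-diagram [Pos], and we prove it in Appendix A.

#### 4.2.2. The orthogonality equations

Call $b\in F$ a *pivot* if it is not spanned in $\bar N$ by the elements after it. There are $k$ pivots. They all lie in $A$, because $A$ spans $\bar N$. The next lemma supplies the sets needed for an analogue of (3).

**Lemma 4.3.** *For every pivot $b$ there are $a\in[1,b]$ and $S,T\subset A$ with $|S|=k-1$ and the following properties in $\bar N$. The sets $S+b$ and $T$ are bases, $S$ spans $A\setminus[a,b]$, and one of the following holds:*

(i) *$[a,b)$ is inactive, and $T$ contains a basis of $H=[a,b]$;*

(ii) *$(a,b)$ is inactive, $T$ contains a basis of $H=(a,b]$, and $|S_{<a}|+|T_{<a}|=a$.*

The proof, in Appendix B, uses that $\mathcal M$ is closed under complementation.

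Call an index $i$ *free* if $d_i$ is not a pivot, and put
$$\mathcal C_k=\{(T_i+d_i)\cup O_{k+1}:\ i\text{ free}\}.$$
These sets are circular, because their even elements lie in $Z_i$ and their missing odd elements lie outside $Z_i$.

**Proposition 4.4.** *Let $R\in\Omega_k$. Let $L(R)$ be the space of rows $y$ that are orthogonal to the rows of $R$ and satisfy $\Delta_I(R;y)=0$ for all $I\supset O_{k+1}$ outside $\mathcal M$. Then*
$$L(R)\to\mathbb R^{\mathcal C_k},\qquad y\mapsto(\Delta_I(R;y))_{I\in\mathcal C_k}$$
*is a linear isomorphism, and $\mathcal C_k\ne\emptyset$. The matrix $(R;y)$ belongs to $\Omega_{k+1}$ if and only if $y\in L(R)$ and all coordinates of its image are positive.*

*Proof.* We may assume that $R$ has unit rows. For each pivot $b$, take $a,S,T,H$ from Lemma 4.3, and let $g=g^S\in W$ be given by (2) in the order of $F$. It is supported on $B\cup[a,b]$, and $g_b\ne0$.

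These $k$ vectors have different last nonzero positions, so they form a basis of $W$. Hence $L(R)$ is cut out of $Y$ by one equation for each pivot:
$$\sum_j\gamma_jt_j=0,\qquad\gamma_j=\eta(g,\rho_j).\tag{4}$$

**Step 1. Signs of the coefficients.** If $d_j>b$, then $\gamma_j=0$ by Lemma 4.2(b). If $d_j=b$, then $\gamma_j=(-1)^bg_b(\rho_j)_b$. This is nonzero, with a sign independent of $R$.

Let $d_j<b$. Since $H-b$ is inactive, $H$ does not contain $Z_j$. So $\rho_j$ is trivial on $H$.

Consider the vector $g^T$ in the row span of $W_{\rho_j}$. Its restriction to $F$ is congruent to $(-1)^k\Delta_T(W)\rho_j$ modulo $W$. It is trivial on $H$ and vanishes on a basis of $H$, so it vanishes on $H$. Pairing it with $g$ gives
$$(-1)^k\Delta_T(W)\,\gamma_j=\sum_{c\in B\cup([a,b]\setminus H)}(-1)^{c+|S_{<c}|+|T_{<c}|}\,\Delta_{S+c}(W)\,\Delta_{T+c}(W_{\rho_j}).$$
Every sign on the right is $+1$. Indeed, an element of $B$ is even and precedes $S\cup T$, while the term $c=a$ occurs only in case (ii). By Lemma 4.2(c), $(-1)^k\gamma_j\ge0$, and whether $\gamma_j$ vanishes does not depend on $R$.

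**Step 2. Solving the equations.** By Step 1, the sign pattern of (4) is the same for all $R$. For at least one $R$ there is a solution with all $t_j>0$: take the first $k+1$ rows of a point of $\Pi_\tau$.

If $b$ is none of the $d_i$, the coefficients weakly share a sign. So they all vanish.

If $b=d_i$, the positive solution forces (4) to take the form
$$t_i=\sum_{j<i}\beta_jt_j,\qquad\beta_j\ge0,\quad\text{not all }\beta_j\text{ zero}.$$

Thus the free $t_i$ are coordinates on $L(R)$, and their positivity implies that of all $t_i$. The point of $\Pi_\tau$ just used has a nonzero row $k+1$, so there is at least one free index. Lemma 4.2(a) completes the proof. ∎

#### 4.2.3. Counting the minors

Let $\mathcal C=\mathcal C_0\sqcup\dots\sqcup\mathcal C_{n-1}$.

**Theorem 4.5.** *The map $\Theta:\Omega_n\to\mathbb R_{>0}^{\mathcal C}$, $R\mapsto(\Delta_I(R))_{I\in\mathcal C}$, is a bijection, and $|\mathcal C|=\operatorname{cr}(\tau)+n$. The collection $\{O_0\}\cup\mathcal C_0\cup\dots\cup\mathcal C_{n-2}$ is a positivity test for $\Pi_\tau$ of size $\operatorname{cr}(\tau)+n$.*

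*Proof.* Bijectivity follows from Proposition 4.4, one row at a time. A semialgebraic bijection preserves dimension, so Theorem 2.1 gives $|\mathcal C|=\operatorname{cr}(\tau)+n$. The orthogonal complement of $n-1$ independent rows is a line, so $|\mathcal C_{n-1}|=1$. The proposed test therefore has the stated size.

Every point of $\Pi_\tau$ passes the test. Conversely, let $R\in V_\tau$ pass it. The tested coordinates are positive because $\Delta_{O_0}=1$. By Proposition 4.4 and induction, the first $n-1$ rows of $R$ form an element of $\Omega_{n-1}$.

The same proposition extends these rows to some $R'\in\Omega_n$, whose last row we normalize. Then $R'\in\Pi_\tau$. Two matrices in $\mathrm{SO}(n)$ with the same first $n-1$ rows coincide, so $R=R'$. ∎

### 4.3. The lower bound

The argument below is a form of the fan argument of real algebraic geometry [ABR]. We apply it to $\Omega_n$, whose dimension exceeds that of the cell by $n$.

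**Theorem 4.6.** (a) *Every positivity test for $\Pi_\tau$ has at least $\operatorname{cr}(\tau)+n$ elements.*

(b) *Let $f_1,\dots,f_l$ be polynomials in the entries of $R$, each homogeneous in every row. If $\Pi_\tau=\{R\in V_\tau:f_1>0,\dots,f_l>0\}$, then $l\ge\operatorname{cr}(\tau)+n-1$.*

*Proof.* **Step 1. A rational parametrization.** The inverse of $\Theta$ is found by solving $n$ successive linear systems, each with a unique solution. Cramer's rule gives a matrix $\Phi(t)$ of rational functions and a nonzero polynomial $q$, divisible by its denominators, such that $\Phi(t)=\Theta^{-1}(t)$ for all positive $t$ with $q(t)\ne0$.

The following identities hold on a nonempty open set, and hence identically:

- the rows of $\Phi(t)$ are pairwise orthogonal;
- $\Delta_I(\Phi(t))=0$ for $I\notin\mathcal M$;
- $\Delta_I(\Phi(t))=t_I$ for $I\in\mathcal C$.

**Step 2. Signs are characters.** Consider the functions $\Delta_I\circ\Phi$ for $I\in\mathcal M$, which include $\det\Phi$. In case (b), include the $f_j\circ\Phi$ as well. All of them are positive at positive $t$ with $q(t)\ne0$.

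Choose $w\in\mathbb Z^{\mathcal C}$ such that $q$, and each numerator and denominator of these functions, has a unique monomial of least $w$-weight. For $s$ in the group $G=\{\pm1\}^{\mathcal C}$, put
$$R_s=\Phi\big((s_I\varepsilon^{w_I})_{I\in\mathcal C}\big),$$
where $\varepsilon>0$ is small. Each of our functions is nonzero at $R_s$, and its sign is a constant times a monomial in $s$. It is positive for $s=1$, so this sign is a character of $G$. Write $\chi_I$ for the character of $\Delta_I$.

**Step 3. Counting characters.** If $\det R_s>0$, normalizing the rows gives a point of $V_\tau$ with the same signs. This point lies in $\Pi_\tau$ only if $s=1$, because $\Delta_{O_0}=1$ and $\chi_I(s)=s_I$ for $I\in\mathcal C$.

Let $\mathcal T$ be a test, so that $\mathcal T\subset\mathcal M$, and fix $I_0\in\mathcal T$. The character of the determinant and the characters $\chi_I\chi_{I_0}$, for $I\in\mathcal T-I_0$, must have trivial common kernel. Hence $|\mathcal T|\ge|\mathcal C|$.

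In case (b), the same reasoning gives $l+1\ge|\mathcal C|$. ∎

This proves Theorems 1.1 and 1.2. Cluster variables of $\mathrm{Gr}(n,2n)$ are homogeneous in each column of $X$, and hence in each row of $R$. So part (b) gives the statement about them in Section 1.1.

### 4.4. Tests for total non-negativity

A *non-negativity test* is a collection $\mathcal T$ such that $R\in\mathrm{SO}(n)$ lies in $\mathrm{OG}_{\ge0}(n,2n)$ whenever $\Delta_I(R)\ge0$ for all $I\in\mathcal T$.

**Theorem 4.7.** *Every non-negativity test has at least $n2^{n-3}$ elements, and there is one with $n2^{n-1}$ elements.*

*Proof of the lower bound.* Start with the matching $i\leftrightarrow i+2m$ of $[4m]$. Replace the pairs $\{1,2m+1\}$ and $\{2m,4m\}$ by $\{1,2m\}$ and $\{2m+1,4m\}$. By (P2), the only non-bases of the resulting positroid are $[1,2m]$ and its complement.

Take a point of this cell, and apply a hyperbolic rotation by a small negative angle to columns $2m$ and $2m+1$. We obtain a point of $\mathrm{OG}(2m,4m)$ at which these two coordinates are negative and all others are positive.

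Now choose $m$-subsets $U,U'\subset[n]$ lying in disjoint arcs. After a cyclic shift, place this point on the pairs of columns $\{2i-1,2i\}$ with $i\in U\cup U'$, so that the two negative coordinates correspond to $U$ and $U'$. For each remaining $i$, insert the columns $2i-1,2i$ together with a row $e_{2i-1}+e_{2i}$, and negate the later columns.

The result lies in $\mathrm{OG}(n,2n)$ and is not totally non-negative. If $\Delta_I<0$, then $I$ contains the pairs of one of $U,U'$, avoids the pairs of the other, and meets each remaining pair once. So $I$ determines $\{U,U'\}$.

A test therefore needs a different member for each choice of $\{U,U'\}$. The number of choices is $\sum_mm\binom n{2m}=n2^{n-3}$. ∎

*Proof of the upper bound.* We use all circular sets. To count them, consider the smallest arc that contains $Q$ and avoids $P$. Its first element can be chosen in $n$ ways. If it contains one even number, there are $n$ choices of $P$. If it contains $j\ge2$ even numbers, the number of choices of $(P,Q)$ is
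$$\sum_s\binom{j-2}{s-2}\binom{n-j+1}{s}=\binom{n-1}{j}.$$
The total is $n2^{n-1}$.

Suppose that the circular coordinates are non-negative, but $\Delta_I<0$ for some $I$. Choose $I$ with $s=|Q|$ minimal. For $q\in Q$ and $p\in P$, put $\nu_{qp}=\Delta_{I-q+p}\ge0$. By minimality, $\Delta_I\Delta_{I-q-q'+p+p'}\le0$. So (1) has two consequences.

- If $q,p,q',p'$ alternate between $Q$ and $P$ around the circle, then $\nu_{qp}\nu_{q'p'}=\nu_{qp'}\nu_{q'p}=0$.
- If they do not alternate and the chords $qp$ and $q'p'$ do not cross, then $\nu_{qp'}\nu_{q'p}\ge\nu_{qp}\nu_{q'p'}$.

Since $I$ and $O_0$ are both bases, some matching of $Q$ with $P$ has all its $\nu_{qp}$ positive. Choose one with the most crossings. Replacing two noncrossing chords by the crossing pair on the same points increases the number of crossings. So the two properties force all chords to cross pairwise.

List $P\cup Q$ cyclically as $x_1,\dots,x_{2s}$. Then $x_i$ is matched with $x_{i+s}$. The sequence $x_1,\dots,x_{s+1}$ switches between $P$ and $Q$ an odd number of times. It does so at least three times, because $I$ is not circular. Hence some three chords have alternating endpoints.

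Rename these endpoints $1,\dots,6$, with $1,3,5\in Q$, and suppress the other elements of $I$ from the notation. The chords are $14$, $36$ and $52$.

The first property shows that $\nu$ vanishes on every side of the hexagon. In particular $\Delta_{235}=\Delta_{125}=0$. By (1), $\Delta_{135}\Delta_{456}=-\nu_{14}\nu_{36}<0$, so $\Delta_{456}>0$. Also $\Delta_{123}=\nu_{52}>0$. Now consider the Plücker relation
$$\Delta_{135}\Delta_{246}=\Delta_{146}\Delta_{235}+\Delta_{346}\Delta_{125}+\Delta_{123}\Delta_{456}.$$
Its right side is positive. Its left side is non-positive by minimality. This is a contradiction. ∎

## 5. Discussion

Theorem 1.1 is exact for every cell. Theorem 1.3 leaves a factor of four, and we do not know the exact value.

Theorem 4.6 excludes tests of cluster size made of functions that are homogeneous in the rows. It does not address other functions. Theorem 4.5 suggests looking for an analogue of clusters on $\Omega_n$, where the number of minors does equal the dimension. It would be interesting to classify the tests of minimum size and to find moves connecting them.

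## Appendix A. Proof of Lemma 4.2

In $W_y$, a set containing $r$ has the same rank as in $N$. A set $Z\subset F$ has rank $\operatorname{rk}_{\bar N}Z$ if $y$ is trivial on $Z$, and one more otherwise. So by (P2), $y\in Y$ if and only if $y$ is trivial on every inactive interval.

**Step 1. Minimal active intervals.** Since $Z_i-d_i$ is inactive,
$$\operatorname{rk}_{\bar N}Z_i+1=\operatorname{rk}_NZ_i\le\operatorname{rk}_{\bar N}(Z_i-d_i)+1.$$
Thus $Z_i-d_i$ spans $d_i$ in $\bar N$, and so $d_i\notin T_i$. Likewise $Z_i-c_i$ spans $c_i$ in $\bar N$.

If $c_i<d_i$, then $(c_i,d_i)$ does not span $d_i$ in $\bar N$. Otherwise it would do so in $N$ as well, since $(c_i,d_i]$ is inactive. Then $Z_i-d_i$ would be active.

Let $y\in Y$. Its representative vanishing on $T_i$ also vanishes on $Z_i-d_i$. The value $t_i(y)$ is the entry of this representative at $d_i$, times a sign that depends only on $T_i$ and $d_i$. Hence $t_i(y)=0$ if and only if $y$ is trivial on $Z_i$. Applying this to a point of the cell of $N$ shows that $T_i+d_i\in N$.

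**Step 2. The vectors $\rho_i$.** If $c_i=d_i$, take the unit vector at $d_i$. Otherwise, Step 1 gives a vector of $W$ that vanishes on $(c_i,d_i)$ and equals $1$ at $d_i$. We take it proportional to $g^S$ for a fixed $S$, so that it depends continuously on $W$. Then we replace its entries before $d_i$ by zeros.

An interval not containing $Z_i$ either ends before $d_i$ or begins after $c_i$. In both cases the resulting vector is trivial on it. So the vector lies in $Y$ and is killed by $t_j$ for $j\ne i$.

The vector vanishes on $Z_i-d_i$, so passing to its representative vanishing on $T_i$ does not change its entry at $d_i$. Thus $t_i$ takes the value $\pm1$ on it, with a fixed sign. Multiplying by this sign gives $\rho_i$, with the properties in (b).

**Step 3. The $\rho_i$ span $Y$.** Let $y\in Y$ have all $t_i(y)=0$. We make its entries zero from left to right by subtracting vectors of $W$. Suppose that $y$ vanishes before $x$.

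If the earlier elements do not span $x$ in $\bar N$, some vector of $W$ vanishes before $x$ but not at $x$. We subtract a multiple of it.

Otherwise, take the largest $c\le x$ such that $[c,x)$ spans $x$ in $\bar N$. It suffices to show that $y$ is trivial on $[c,x]$, since then $y_x=0$. This holds if $[c,x]$ is inactive or equals some $Z_i$. We show that there is no other case.

Suppose that $Z_i\subsetneq[c,x]$. By Step 1, either $d_i=x$ or $c_i=c$ would imply that $(c,x)$ spans $x$ in $\bar N$, contrary to the choice of $c$. So $Z_i\subset(c,x)$, and $(c,x)$ spans $r$ in $N$.

Let $u_j$ be the columns of a matrix in the cell of $N$, and let $E$ be the span of the columns in $(c,x)$. Then $u_r\in E$, and $u_x\equiv\lambda u_c\not\equiv0$ modulo $E$ for some $\lambda$.

Choose a basis $K\subset(c,x)$ of $E$, and a second basis of the form $K'=K-p+r$. Extend $K+c$ to a basis $(K+c)\cup G$ of $N$, where $G$ avoids $[c,x]$ and $r$. Then
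$$\Delta_{(K+x)\cup G}=(-1)^{|K|}\lambda\,\Delta_{(K+c)\cup G},\qquad\Delta_{(K'+x)\cup G}=(-1)^{|K|-1}\lambda\,\Delta_{(K'+c)\cup G}.$$
These four minors are nonzero and cannot all have the same sign. This is a contradiction.

**Step 4. Positivity.** Consider the family of points $W_y$ with $W$ in the cell of $\bar N$ and $y=\sum t_i\rho_i$, where all $t_i>0$. It is connected by (P1), and it contains the cell of $N$.

By Step 1, every member has the same cyclic interval ranks as $N$. By (P2), a member therefore lies in the cell of $N$ as soon as it is totally non-negative. So the cell is closed in the family. It is also open, because the minors outside $N$ vanish throughout. Hence it is the whole family, which proves (a).

Finally, $W_{\rho_i}$ is a limit of members of this family, so its minors are non-negative. The vector $\rho_i$ is trivial on an interval exactly when that interval does not contain $Z_i$. This determines all cyclic interval ranks of $W_{\rho_i}$, and (P2) gives (c). ∎

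## Appendix B. Proof of Lemma 4.3

We encode bases by height functions and use extremal Lipschitz extensions, as in Thurston's treatment of tilings [Th].

**Step 1. A metric.** For an $n$-subset $I$ and $0\le x\le2n$, put $h_I(x)=2|I\cap[1,x]|-x$. Define
$$D(x,y)=\max_{I\in\mathcal M}\big(h_I(y)-h_I(x)\big).$$
This satisfies the triangle inequality. It is symmetric, because complementation preserves $\mathcal M$ and negates $h_I$. Moreover,
$$D(x,y)\equiv x-y\pmod2,\qquad D(x-1,x)=1,\qquad D(0,2n)=0.$$
By (P2), the functions $h_I$ with $I\in\mathcal M$ are exactly the integer functions with $h(0)=0$ and $h(x)\equiv x\pmod 2$ that are $1$-Lipschitz for $D$.

Bases $T\subset A$ of $\bar N$ correspond to the sets $I=T\cup O_k$ in $\mathcal M$. Their height functions are those equal to $x\bmod2$ on $\Gamma=\{0\}\cup[2k,2n]$. Call this set of functions $\mathcal H$.

Let $e(x)$ and $o(x)$ be the $D$-distances from $x$ to the even and to the odd points of $\Gamma$. Every point of $\Gamma$ is at distance $1$ from a point of $\Gamma$ of the other parity, so $|e-o|=1$. The largest and smallest elements of $\mathcal H$ are therefore
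$$h^+=\min(e,1+o)=e,\qquad h^-=\max(-e,1-o)=1-o.$$
In particular,
$$0\le h^++h^-\le2.\tag{5}$$

Next we have
$$\delta(x,y):=\max_{h\in\mathcal H}\big(h(y)-h(x)\big)=\min\big(D(x,y),\ h^+(y)-h^-(x)\big).\tag{6}$$
The inequality $\le$ is clear, and the function $\min(h^+,\,h^-(x)+D(x,\cdot))\in\mathcal H$ attains equality.

Since $A$ spans $\bar N$, for $0\le x\le y\le2k$ we get
$$2\operatorname{rk}_{\mathcal M}(x,y]=y-x+D(x,y),\qquad2\operatorname{rk}_{\bar N}(x,y]=y-x+\delta(x,y),$$
$$2\operatorname{rk}_{\bar N}\big([1,x]\cup(y,2k]\big)=x+2k-y+\delta(y,x).\tag{7}$$
We also have $\operatorname{rk}_{\bar N}\le\operatorname{rk}_N\le\operatorname{rk}_{\mathcal M}$ on subsets of $A$. Hence
$$(x,y]\text{ active}\ \Longrightarrow\ \delta(x,y)\le D(x,y)-2.\tag{8}$$

**Step 2. The choice of $a$ and $S$.** Let $a\in[1,b]$ be the largest element such that $[1,a)\cup(b,2k]$ does not span $b$ in $\bar N$. It exists because $b$ is a pivot.

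Take a basis of $[1,a)$ and extend it to a basis of $[1,a)\cup(b,2k]$. Add $b$, and extend within $A$ to a basis $S+b$ of $\bar N$, where $b\notin S$.

If $[a,b)$ is inactive, any basis $T\subset A$ containing a basis of $[a,b]$ satisfies (i). From now on, assume that $[a,b)$ is active. In particular, $a<b$.

**Step 3. The interval $(a,b)$ is inactive.** Since $b$ is a pivot, (7) with $x=0$ gives $h^-(b-1)=h^-(b)-1$. By the maximality of $a$, the set $[1,a]\cup(b,2k]$ spans $b$. So (7) and (6) give
$$\delta(b-1,a)=\delta(b,a)-1\le h^+(a)-h^-(b-1)-2.$$
By (6), the left side must therefore equal $D(a,b-1)$. Using (5),
$$D(a,b-1)\le h^+(a)-h^-(b-1)-2\le h^+(b-1)-h^-(a).\tag{9}$$
Thus $\delta(a,b-1)=D(a,b-1)$, and $(a,b)$ is inactive by (8).

**Step 4. The parity condition.** Apply (8) and (6) to the active interval $(a-1,b-1]$, and then use (9):
$$\begin{aligned}h^+(b-1)-h^-(a-1)&\le D(a-1,b-1)-2\le D(a,b-1)-1\\&\le h^+(b-1)-h^-(a)-1\le h^+(b-1)-h^-(a-1).\end{aligned}$$
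So equality holds throughout, and also in (9). This gives
$$h^-(a-1)=h^-(a)+1,\qquad h^+(a)+h^-(a)=2.$$
Since $h^+(a-1)\ge h^+(a)-1$, inequality (5) now yields $h^+(a-1)+h^-(a-1)=2$.

Choose a basis of $(a,b)$, extend it to a basis of $(a,b]$, and then to a basis $T\subset A$ of $\bar N$. Its height function $h$ satisfies
$$h(b-1)-h(a)=\delta(a,b-1)=h^+(b-1)-h^-(a).$$
This forces $h(a)=h^-(a)$. Then $h(a-1)\le h(a)+1=h^-(a-1)$, so $h(a-1)=h^-(a-1)$. Therefore
$$2|T_{<a}|=a-1+h^-(a-1).$$
Since $S$ contains a basis of $[1,a)$, we also have $2|S_{<a}|=a-1+h^+(a-1)$. Adding the two equalities gives $|S_{<a}|+|T_{<a}|=a$, which proves (ii). ∎
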